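\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cc}{\mathfrak c}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Flat connections of class $L^2$]{Rigidity and flexibility of flat connections with square integrable coefficients}
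\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the local solvability of the Pfaff system $P^{-1}dP=\om$ for $\om\in L^2$, for every Lie group and in every dimension. This is the largest Lebesgue class in which the compatibility condition makes sense. Every flat $L^2$ connection is a pure gauge if and only if all adjoint eigenvalues of the Lie algebra are purely imaginary. For every other group there are flat connections that are not a pure gauge on any open set. They can be found in all Lorentz spaces $L^{2,q}$ with $q>1$, but never in $L^{2,1}$. Furthermore, we determine exactly which smooth connections they approximate in $L^p$, $p<2$. For $SL_N(\R)$ and the Lorentz groups, every connection can be approximated. The same singularities show that the fundamental theorem of surface theory with $L^2$ second fundamental form, which holds in Euclidean space, fails in Minkowski space.
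\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Several classical theorems of local differential geometry, among them Riemann's theorem on flat metrics and Bonnet's theorem on surfaces, reduce to a single linear system. Nonlinear elasticity and general relativity produce geometric data of very low regularity. For this reason the weakest assumptions under which the system can be solved have been studied for a long time.

More precisely, let $G$ be a connected Lie group with Lie algebra $\g$, and let $Q=(0,1)^n$, $n\ge2$. Given a $\g$-valued one-form $\om=\sum\om_i\,dx_i$, also called a connection, we look for $P:Q\to G$ with
\begin{equation}\label{pfaff}
 P^{-1}\p_iP=\om_i,\qquad i=1,\dots,n.
\end{equation}
For a matrix group this is the Pfaff system $dP=P\om$. When $\om$ is smooth, a solution exists if and only if the curvature vanishes:
\begin{equation}\label{flat}
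 F_{ij}(\om):=\p_i\om_j-\p_j\om_i+[\om_i,\om_j]=0.
\end{equation}
Since \eqref{flat} is quadratic, its natural domain is $\om\in L^2$.

For general matrix coefficients, continuous $\om$ was treated by Hartman and Wintner \cite{HW}. S. Mardare solved \eqref{pfaff} for $\om\in L^p$, first for $p>2$ in the plane \cite{M05} and then for $p>n$ in dimension $n$ \cite{M07}. Realization theorems in Lorentzian and semi-Riemannian geometry were obtained for $p>n$ by LeFloch, C. Mardare and S. Mardare \cite{LMM} and by Chen and Li \cite{CL}.

For compact groups more is known. Auckly and Kapitanski \cite{AK} constructed developing maps for flat $L^2$ connections in their work on the Skyrme model. Litzinger \cite{Lit} solved the planar system with antisymmetric $L^2$ coefficients and deduced Bonnet's theorem in $\R^3$ with $L^2$ second fundamental form. Li and Su \cite{LS} treated antisymmetric coefficients in Morrey-type classes in higher dimensions.

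In all these results the solution is bounded, either by the Sobolev embedding or because the group is compact. Neither reason is available for $L^2$ coefficients and a noncompact group. This case includes the general Pfaff system, affine connections and Lorentzian geometry, and to our knowledge it has remained open even in the plane.

The purpose of this paper is to answer the question for all $G$ and $n$. The dividing line is not compactness. Nilpotent groups and Euclidean motion groups are rigid. The affine group of the line and all noncompact simple groups are not.

\medskip
\noindent{\bf Notations.}
We fix an inner product on $\g$ and write $d_G$ for the corresponding left-invariant distance. The gauge transform of $\om$ by a map $g$ into $G$ is
\[
 \om^g:=\Ad_{g^{-1}}\om+g^{-1}dg .
\]
If $P$ solves \eqref{pfaff} for $\om$, then $Pg$ solves it for $\om^g$.

The Lorentz quasi-norms are $\|f\|_{2,q}=\|t^{1/2}f^*(t)\|_{L^q(dt/t)}$, where $f^*$ is the decreasing rearrangement of $|f|$. They are equivalent to complete norms. On $Q$ we have $L^p\subset L^{2,1}\subset L^{2,q}\subset L^{2,2}=L^2$ for $p>2$ and $1<q<2$.

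A \emph{rectangle} is a closed two-dimensional rectangle in $Q$ whose sides are parallel to two coordinate axes. For each pair of axes, a rectangle is described by one corner and two side lengths. Measures of sets of rectangles refer to these parameters.

\subsection{Formulation of main results}

We first say what is meant by a solution.

\begin{definition}[Flatness and primitives]\label{def-prim}
A $\g$-valued one-form $\om\in L^2(Q)$ is \emph{flat} if \eqref{flat} holds in the sense of distributions. A \emph{primitive} of $\om$ on an open set $U\subset Q$ is a measurable map $P:U\to G$ with the following property. For each $i$, on almost every line parallel to the $x_i$-axis, $P$ agrees almost everywhere in $U$ with a locally absolutely continuous solution of $P^{-1}\p_iP=\om_i$.
\end{definition}

Every $W^{1,1}_{loc}$ solution with values in a matrix group is a primitive. For $n\ge3$ one cannot ask for integrability of $P$, as the scalar example $P=\exp(|x-x_0|^{-1/4})$ shows.

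Call $Y\in\g$ \emph{contractible} if there are $X\in\g$ and $C>0$ such that
\begin{equation}\label{contr}
 |e^{-t\ad X}Y|\le Ce^{-t}\qquad\text{for all }t\ge0 .
\end{equation}
Let $\cc$ be the linear span of the contractible elements. It is an ideal. It vanishes exactly when $\g$ is of \emph{type R}, which means that every $\ad X$ has purely imaginary spectrum (Lemma \ref{lem-c}). Type R algebras are those of the groups of polynomial growth \cite{Gui,Jen}, and $\cc$ is a version of the exponential radical \cite{Os}.

\begin{theorem}\label{thm-main}
Let $n\ge2$ and let $G$ be a connected Lie group.
\begin{enumerate}[(i)]
\item Rigidity: if $\cc=0$, every flat $\om\in L^2(Q)$ has a primitive on $Q$.
\item Flexibility: let $\cc\ne0$, and let $A$ be a smooth connection on $\overline Q$ whose curvature takes values in $\cc$. For every $p\in[1,2)$ and $\ve>0$ there is a flat $\om\in L^2(Q)$ with $\|\om-A\|_{L^p}\le\ve$ that has no primitive on any nonempty open subset of $Q$.
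\item Optimality: if a smooth connection $A$ is an $L^1$ limit of flat $L^2$ connections, then its curvature takes values in $\cc$.
\end{enumerate}
\end{theorem}

The choice $A=0$ shows that $\cc=0$ is necessary and sufficient for solvability. For a noncompact simple algebra $\cc=\g$, so there is no condition on $A$ in (ii). In particular, we obtain the following statement about matrices.

\begin{corollary}\label{cor-matrix}
Let $N\ge2$ and $1\le p<2$. Consider the flat $\om\in L^2(Q)$ with values in the trace-free $N\times N$ matrices for which $dP=P\om$ has no almost everywhere invertible solution $P\in W^{1,1}_{loc}$ on any nonempty open set. These $\om$ are dense among all trace-free matrix-valued one-forms in $L^p(Q)$.
\end{corollary}

The next theorem locates the threshold inside the scale of Lorentz spaces. It does not depend on the dimension.

\begin{theorem}\label{thm-lorentz}
For every $G$ and $n\ge2$, every flat $\om\in L^{2,1}(Q)$ has a primitive on $Q$. If $\cc\ne0$, there is a flat $\om\in\bigcap_{q>1}L^{2,q}(Q)$ that has no primitive on any nonempty open set.
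\end{theorem}

Our last result shows that the obstruction persists for connections of geometric origin.

\begin{theorem}\label{thm-geom}
On a disc $D\subset\R^2$ centered at the origin there exist the following objects, all smooth on $D\setminus\{0\}$.
\begin{enumerate}[(i)]
\item Christoffel symbols $\Gamma^l_{ij}=\Gamma^l_{ji}\in L^2(D)$ with vanishing distributional curvature, which admit no affine coordinates near $0$. That is, no $\Psi\in W^{2,1}_{loc}$ with almost everywhere invertible differential solves $\p_i\p_j\Psi=\Gamma^l_{ij}\p_l\Psi$ near $0$.
\item A Riemannian metric $\gamma\in C^0\cap W^{1,2}(D)$ and a symmetric tensor $k\in L^2(D)$ that satisfy, in distributions, the Gauss--Codazzi equations for spacelike surfaces in Minkowski space $\R^{2,1}$, but are not realized near $0$. That is, they are not the fundamental forms of any $f\in W^{2,1}_{loc}$ with unit normal in $W^{1,1}_{loc}$.
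\end{enumerate}
\end{theorem}

\begin{remark}\rm\ \

(i). For compact $G$, Theorem \ref{thm-main}(i) is the situation of \cite{AK,Lit}. The other type R groups, and the converse, appear to be new. Theorem \ref{thm-geom}(ii) shows that Litzinger's version of Bonnet's theorem has no Lorentzian counterpart.

(ii). The restriction $p<2$ in Theorem \ref{thm-main}(ii) is necessary, because flatness passes to strong $L^2$ limits.

(iii). We do not decide whether the Levi-Civita connection of a flat Lorentzian metric of class $C^0\cap W^{1,2}$ always has a primitive. In our Lorentzian example the connection also involves the second fundamental form.
\end{remark}

\subsection{Outline of the proof}

Both halves of the proof concern the holonomy $\hol(\om,R)\in G$ around the boundary of a rectangle $R$. A primitive exists exactly when almost all of these holonomies are trivial.

The flexible solutions are limits of connections with a simple singular set. Call a compact set $Z\subset\R^n$ \emph{thin} if
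\[
 |\{x:\dist(x,Z)<r\}|\le Cr^2\qquad\text{for }0<r\le1.
\]
Finite unions of polyhedra and spheres of dimension at most $n-2$ are thin. Call $\om\in L^2(Q)$ \emph{tame} if, outside some thin set, it locally has Lipschitz primitives. Tame connections are flat (Lemma \ref{lem-tame}).

We first approximate $A$ by a tame connection (Proposition \ref{prop-grid}). We then apply the following step infinitely often.

\begin{theorem}[Main iteration]\label{thm-iter}
Let $\cc\ne0$. There are constants $T_0$ and $C_q$, $1<q\le2$, with the following property. Let $\om$ be tame, let $U\subset Q$ be open and nonempty, and let $T\ge T_0$ and $\rho>0$. Then there are a ball $B\subset U$ of radius at most $\rho$ and a tame $\om'$ such that $\om'=\om$ outside $B$ and
\begin{equation}\label{iter-est}
 \|\om'-\om\|_{2,q}\le C_q\,T^{\frac1q-1},\qquad 1<q\le2 .
\end{equation}
Moreover, $\hol(\om',R)\ne e$ for a set of rectangles $R\subset B$ of positive measure, all parallel to the $(x_1,x_n)$-plane.
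\end{theorem}

\subsection{New ingredients of proof}

(i) {\it Concentrated curvature that distributions do not see.}
In the plane, the connection $Y\,d\theta$ has a point mass of curvature and just fails to be in $L^2$. If $Y$ is contractible, a gauge transformation that diverges slowly at the origin reduces its size to $(r\log\frac1r)^{-1}$. The result is square integrable and flat in distributions, but its holonomy is unchanged up to conjugation.

Logarithmic weights of this kind are familiar from flat bundles with unipotent monodromy \cite{Sim}. The example in Theorem \ref{thm-geom}(i) is a form of the focus-focus singularity of affine geometry \cite{KS}. We use these singularities as building blocks and concentrate an arbitrary $\cc$-valued curvature into them. The passage to higher dimensions uses retraction onto a skeleton, as in the approximation theory of Sobolev maps \cite{Bet}.

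\smallskip
(ii) {\it A subdivision estimate for arbitrary groups.}
For a flat $L^2$ connection, the holonomies around the cells of a fine grid have small total distance from the identity (Lemma \ref{lem-sub}). The holonomy of a large rectangle is a product of conjugates of these elements. For type R groups the conjugations can be large, and we do not estimate them. We remove one minimal ideal at a time, and on such an ideal conjugation is an isometry. The $L^{2,1}$ case combines the same lemma with H\'elein's $\bar\p$ gauge \cite[Chapter 4]{Hel}.

\smallskip
The paper is organized as follows. Section \ref{sec-hol} collects facts about holonomy. Section \ref{sec-blocks} constructs the building blocks, and Section \ref{sec-pert} uses them to perturb connections. Section \ref{sec-defect} contains the rigidity estimates. The main results are proved in Section \ref{sec-proofs}.

\section{Holonomy}\label{sec-hol}

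Let $c:[0,1]\to Q$ be a Lipschitz path along which $a(t)=\om(c'(t))$ is integrable. The equation $P^{-1}P'=a$, $P(0)=e$, has a unique absolutely continuous solution, and we set $\hol(\om,c)=P(1)$.

Holonomy is multiplicative under concatenation and commutes with group homomorphisms. It depends continuously on $a\in L^1$, and
\begin{equation}\label{hol-length}
 d_G(\hol(\om,c),e)\le\int_0^1|a|\,dt .
\end{equation}
For a rectangle we use the counterclockwise boundary, starting at the lower left corner. By Fubini's theorem, $\hol(\om,R)$ is defined for almost every $R$. A Lipschitz gauge transformation replaces it by a conjugate, for almost every $R$.

\begin{lemma}\label{lem-rect}
A connection $\om\in L^2(Q)$ has a primitive on an open box $U\subset Q$ if and only if $\hol(\om,R)=e$ for almost every rectangle $R\subset U$.
\end{lemma}

\begin{proof}
Let $P$ be a primitive. For almost every $R$, the four sides lie on lines allowed in Definition \ref{def-prim}, and at each corner $P$ agrees with both adjacent solutions. At the initial corner $x$ we then get $P(x)\hol(\om,R)=P(x)$.

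Conversely, let $a,x\in U$. For an ordering of the coordinates, consider the path from $a$ to $x$ that changes one coordinate at a time in that order. For almost every $(a,x)$, the form $\om$ is integrable on all edges of the box with opposite corners $a,x$, and all two-dimensional faces of this box have trivial holonomy. Exchanging two consecutive coordinates moves the path across one such face. So the holonomy of the path does not depend on the ordering.

Fix $a$ for which this holds for almost every $x$, and let $P(x)$ be the common value. An ordering that ends with $x_i$ shows that $P$ has the required property in the $i$-th direction.
\end{proof}

\begin{lemma}[Slicing]\label{lem-slice}
Let $\om\in L^2(Q)$ be flat. Its restriction to almost every plane parallel to two given axes is square integrable and flat. If $\om\in L^{2,1}(Q)$, almost every such restriction is in $L^{2,1}$.
\end{lemma}

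\begin{proof}
Let $x''$ denote the remaining variables. Test \eqref{flat} with $\varphi(x_i,x_j)\psi(x'')$, where $\varphi$ runs through a countable dense family. This gives the first claim.

The $L^{2,1}$ norm is equivalent to $\int_0^\infty\mu(t)^{1/2}dt$, where $\mu$ is the distribution function. The distribution functions of the slices satisfy $\int\mu_{x''}(t)^{1/2}dx''\le\mu(t)^{1/2}$ by the Cauchy--Schwarz inequality. Integration in $t$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem-tame}
Every tame connection is flat.
\end{lemma}

\begin{proof}
Mollify a Lipschitz primitive in a chart of $G$. The resulting smooth maps $P_\epsilon$ converge uniformly and in $W^{1,2}$, so $P_\epsilon^{-1}dP_\epsilon\to\om$ locally in $L^2$. Hence $\om$ is flat outside the thin set $Z$.

Let $\chi_r$ vanish where $\dist(\cdot,Z)\le r$ and equal $1$ where $\dist(\cdot,Z)\ge2r$, with $|\nabla\chi_r|\le C/r$. Then $\|\nabla\chi_r\|_{L^2}\le C$. Test \eqref{flat} with $\chi_r\varphi$. The term containing $\nabla\chi_r$ is bounded by $C\|\om\|_{L^2(\{\dist(\cdot,Z)<2r\})}$, which tends to zero. The other terms converge by dominated convergence.
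\end{proof}

\section{Concentrated flat connections}\label{sec-blocks}

\subsection{Algebraic lemmas}

\begin{lemma}\label{lem-c}
The subspace $\cc$ is an ideal, and $\g/\cc$ is of type R. Moreover, $\cc=0$ if and only if $\g$ is of type R.
\end{lemma}

\begin{proof}
Automorphisms preserve contractibility, so $\cc$ is an ideal. Given $X$, split $\g=V_-\oplus V_0\oplus V_+$ according to the sign of the real parts of the eigenvalues of $\ad X$. Elements of $V_\pm$ satisfy \eqref{contr} with $\pm MX$ in place of $X$, for large $M$. Thus $V_\pm\subset\cc$, and $\ad X$ has imaginary spectrum on $\g/\cc$.

If $\g$ is of type R, then $\|e^{t\ad X}\|$ grows at most polynomially, and \eqref{contr} forces $Y=0$.
\end{proof}

\begin{lemma}\label{lem-inv}
Let $\g$ be of type R and let $\aaa$ be a minimal nonzero ideal. Then $\aaa$ carries an $\Ad(G)$-invariant inner product.
\end{lemma}

\begin{proof}
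The image $\mathfrak h$ of $\g$ in $\mathrm{End}(\aaa)$ acts irreducibly. By \cite[Chapter I, \S6.5, Theorem 4]{Bou}, $\mathfrak h=\mathfrak z\oplus\mathfrak s$, where $\mathfrak s$ is semisimple and the center $\mathfrak z$ consists of semisimple endomorphisms.

All elements of $\mathfrak h$ have imaginary spectrum, so $\exp\mathfrak z$ is bounded. The algebra $\mathfrak s$ is a quotient of $\g$, hence of type R. In a Cartan decomposition $\mathfrak s=\mathfrak k\oplus\mathfrak p$, elements of $\mathfrak p$ are $\ad$-diagonalizable with real eigenvalues. Hence $\mathfrak p=0$, and $\mathfrak s$ generates a compact group by Weyl's theorem.

Thus $\Ad(G)|_\aaa$ is relatively compact. Average an inner product over its closure.
\end{proof}

Suppose that $G$ is simply connected and $\aaa$ is an ideal. We write $G_\aaa$ for the kernel of the homomorphism from $G$ onto the simply connected group with Lie algebra $\g/\aaa$. It is a closed, connected, normal subgroup with Lie algebra $\aaa$.

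\subsection{Cusps}

Fix a smooth nonincreasing function $s$ on $(0,\infty)$ with $s(r)=\log(1/r)$ for $r\le1/2$ and $s(r)=0$ for $r\ge1$. For $T\ge1$ set
\[
 \lambda_T(r)=\log\Big(1+\frac{s(r)}T\Big),\qquad
 f_T(r)=\frac{\mathbf 1_{\{r<1\}}}{r\,(T+\log(1/r))}.
\]
Then
\begin{equation}\label{lambda}
 |\lambda_T'(r)|+\frac{e^{-\lambda_T(r)}}{Tr}\le Cf_T(r),\qquad 0<r<1 .
\end{equation}
The function $f_T$ is nonincreasing. Regarded as a radial function on $\R^2$, it therefore satisfies
\begin{equation}\label{fT}
 \|f_T\|_{2,q}\le C_qT^{\frac1q-1}\quad(1<q\le2),\qquad
 \|f_T\|_{L^p}\le \frac{C_p}{T}\quad(1\le p<2).
\end{equation}

Let $Y$ and $X$ satisfy \eqref{contr}. Suppose that $\eta=tY\beta$ on a punctured disc $0<|x-a|<r_0$, where $|t|\le C/T$ and $\beta$ is a closed real one-form with $|\beta|\le C/|x-a|$. Put
\[
 \lambda=\lambda_T(|x-a|/r_0),\qquad b=\exp(\lambda X).
\]
The map $b$ is smooth away from $a$ and equals $e$ outside the disc. Inside the disc, \eqref{contr} and \eqref{lambda} give
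\begin{equation}\label{cusp}
 \eta^b=X\,d\lambda+t\,(e^{-\lambda\ad X}Y)\,\beta,\qquad
 |\eta^b|\le Cf_T(|x-a|/r_0).
\end{equation}
The constant may depend on $r_0$, but not on $T$. We call this gauge transformation \emph{forming a cusp at $a$}.

\subsection{Compactly supported blocks}

\begin{lemma}[Dipoles]\label{lem-dipole}
Let $\cc\ne0$. For all large $T$ there is a tame connection $\eta_T$ on $\R^n$, supported in the closed ball $\overline B_3(0)$, such that
\[
 \|\eta_T\|_{2,q}\le C_qT^{\frac1q-1},\qquad 1<q\le2.
\]
Its holonomy is nontrivial on a nonempty open set of rectangles in $B_4(0)$ parallel to the $(x_1,x_n)$-plane.
\end{lemma}

\begin{proof}
Fix a contractible $Y\ne0$. In the complex plane let $a_\pm=\pm1/2$ and
\[
 \vartheta(z)=\arg\frac{z-a_+}{z-a_-},
\]
using the principal branch off the segment $[a_-,a_+]$. Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{3/4}$. The form $\beta=d(\chi\vartheta)$ extends smoothly across the open segment. It is closed away from $a_\pm$ and has period $2\pi$ around $a_+$.

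The connection $T^{-1}Y\beta$ is flat away from $a_\pm$. Form cusps at both points with $r_0=1/8$, and call the result $\eta$. By \eqref{fT} and \eqref{cusp}, $\|\eta\|_{2,q}\le C_qT^{1/q-1}$. Its holonomy around a loop that encircles only $a_+$ is conjugate to $\exp(2\pi Y/T)$. This element is not $e$ when $T$ is large.

Write $x=(x',x_n)$ and $\Pi(x)=(|x'|-2,x_n)$, and set $\eta_T=\Pi^*\eta$. On $\{|\Pi|<1\}$ the map $\Pi$ is smooth, has bounded derivative, and pushes Lebesgue measure forward to a measure with bounded density. The norm estimate follows. The form $\eta_T$ is smooth and flat outside the two $(n-2)$-spheres $\Pi^{-1}(a_\pm)$, so it is tame.

Take a small square in the $(x_1,x_n)$-plane centered at $(5/2,0,\dots,0)$. The image of its boundary under $\Pi$ winds once around $a_+$ and not around $a_-$. The same holds for all nearby rectangles.
\end{proof}

The second block fills a square with prescribed boundary values. Let $S=[-1,1]^2$.

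\begin{lemma}[Cells]\label{lem-cell}
Let $G$ be simply connected and let $d=\dim\cc\ge1$. There are interior points $a_1,\dots,a_d$ of $S$ and a number $\epsilon_0>0$ with the following property. Let $a$ be a $\g$-valued one-form on $\p S$ such that
\[
 |a|\le\epsilon\le\epsilon_0,\qquad \hol(a,\p S)\in G_\cc .
\]
Then there is a connection $\alpha\in L^2(S)$ with $\|\alpha\|_{L^p}\le C_p\epsilon$ for $1\le p<2$. Near every point of the closed square other than the $a_j$, it has a Lipschitz primitive $P$, and this primitive satisfies $P^{-1}dP=a$ along $\p S$.
\end{lemma}

\begin{proof}
Choose a basis $Y_1,\dots,Y_d$ of $\cc$ consisting of contractible elements. Let $a_j=(\xi_j,0)$ with $1>\xi_1>\dots>\xi_d>-1$. Choose $r_0$ so small that the half-strips
\[
 V_j=\{x\in S:|x_1-\xi_j|\le2r_0,\ x_2\ge-2r_0\}
\]
are disjoint and meet $\p S$ only in its top side. Let $\chi_j$ be smooth, supported in $V_j$, and equal to $1$ where $|x_1-\xi_j|\le r_0$ and $x_2\ge-r_0$. Let $\vartheta_j$ be a branch of $\frac1{2\pi}\arg(x-a_j)$, cut along the upward ray from $a_j$. Then $\beta_j=d(\chi_j\vartheta_j)$ extends to a smooth closed form on $S\setminus\{a_j\}$, and $\int_{\p S}\beta_j=1$.

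For $t\in\R^d$, the connection $\eta=\sum t_jY_j\beta_j$ is flat away from the $a_j$, because the supports are disjoint. Its holonomy is
\[
 \hol(\eta,\p S)=\exp(t_1Y_1)\cdots\exp(t_dY_d).
\]
The right side parametrizes a neighborhood of $e$ in the closed subgroup $G_\cc$. By \eqref{hol-length} we can choose $|t|\le C\epsilon$ such that $\hol(\eta,\p S)=\hol(a,\p S)$.

Let $P_\eta$ and $P_a$ solve the two transport equations along $\p S$, starting from $e$ at the lower left corner. Then $h=P_\eta^{-1}P_a$ closes up to a Lipschitz map on $\p S$, and $\eta^h=a$ there. We can write $h=\exp\kappa$, where $\kappa$ and its Lipschitz constant are bounded by $C\epsilon$. Extend $\kappa$ to $S$ with bounds of the same form.

Finally, form a cusp at each $a_j$ with $T=1/\epsilon$. Let $b$ be the resulting gauge transformation, and set $\alpha=(\eta^b)^h$. Since $b=e$ near $\p S$, the boundary condition holds. By \eqref{cusp},
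\[
 |\alpha|\le C\epsilon+C\sum_jf_{1/\epsilon}(|x-a_j|/r_0),
\]
and \eqref{fT} gives the estimates.
\end{proof}

\section{Perturbations}\label{sec-pert}

\subsection{Concentration of the curvature}

\begin{proposition}\label{prop-grid}
Let $\cc\ne0$, and let $A$ be smooth on $\overline Q$ with curvature in $\cc$. For every large integer $1/\delta$ there is a tame connection $\om$ such that
\[
 \|\om-A\|_{L^p(Q)}\le C_{A,p}\,\delta,\qquad 1\le p<2 .
\]
\end{proposition}

\begin{proof}
Tameness is unaffected by passing to the universal cover, so we assume that $G$ is simply connected.

Let $\Gamma(y,x)$ be the holonomy of $A$ along the segment from $y$ to $x$. On $\overline Q\times\overline Q$ consider the smooth one-form
\[
 \Theta=(A(y)\,dy)^{\Gamma}-A(x)\,dx .
\]
At a point of the diagonal, $\Gamma=e$ and $\Gamma^{-1}d\Gamma=A(x)(dx-dy)$, so $\Theta$ vanishes there. Hence
\begin{equation}\label{theta}
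 |\Theta(y,x)|\le C|x-y| .
\end{equation}

\emph{Step 1: the two-dimensional faces.}
Let $K$ be the $2$-skeleton of the grid of mesh $\delta$ in $\overline Q$. Let $\sigma$ be a face of $K$ with center $c$, and set $g_\sigma=\Gamma(c,\cdot)$. By \eqref{theta}, the form
\[
 A_\sigma:=A^{g_\sigma^{-1}}=\Ad_{g_\sigma}(A-g_\sigma^{-1}dg_\sigma)
\]
is bounded by $C\delta$ on $\sigma$. Since $A$ is smooth and flat modulo $\cc$, the holonomy of $A_\sigma$ around $\p\sigma$ lies in $G_\cc$.

Rescale $\sigma$ to $S$ and apply Lemma \ref{lem-cell} with $\epsilon=C\delta^2$. Scaling back gives a form $\alpha_\sigma$ on $\sigma$ with $\|\alpha_\sigma\|_{L^p(\sigma)}^p\le C\delta^{2+p}$. Set $\om_\sigma=\alpha_\sigma^{g_\sigma}$. Then $\om_\sigma\in L^2(\sigma)$, and
\begin{equation}\label{face}
 \|\om_\sigma-A|_\sigma\|_{L^p(\sigma)}^p\le C\delta^{2+p}.
\end{equation}
The local primitives of $\om_\sigma$ solve the transport equation of $A$ along $\p\sigma$.

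Let $\om_K$ be the collection of the $\om_\sigma$, and let $y\in K$ be a point other than a cusp. On each face containing $y$, take the local primitive with value $e$ at $y$. These maps agree along common edges, by uniqueness for the transport equation of $A$. So $\om_K$ has a Lipschitz primitive on a neighborhood of $y$ in $K$.

\emph{Step 2: retraction onto $K$.}
For $x\in\overline Q$ let $v$ be a nearest vertex and put $y=x-v$. Let $m$ be the third largest of $|y_1|,\dots,|y_n|$, with $m=0$ if $n=2$. Set $\tau=1-2m/\delta$ and, where $\tau>0$,
\[
 \pi_i(x)=v_i+\tau^{-1}\sgn(y_i)\,(|y_i|-m)_+ .
\]
This does not depend on the choice of $v$. It defines a locally Lipschitz map $\pi:\{\tau>0\}\to K$ with
\[
 |\pi(x)-x|\le C\delta,\qquad |D\pi|\le C/\tau .
\]

Given a face $\sigma$, use coordinates $(w,y'')\in\R^2\times\R^{n-2}$ centered at its center, with $w$ tangent to $\sigma$. The sets
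\[
 D_\sigma=\{|w|_\infty\le\delta/2-|y''|_\infty\}\cap\overline Q
\]
cover $\overline Q$. On $D_\sigma$ we have $\tau=1-2|y''|_\infty/\delta$ and $\pi=(w/\tau,0)$. Integrating first in $w$, we obtain for $\phi\ge0$ and $p\le2$
\begin{equation}\label{cone}
 \int_{D_\sigma}\tau^{-p}\,\phi\circ\pi\,dx\le\delta^{n-2}\int_\sigma\phi .
\end{equation}

\emph{Step 3: the connection.}
Define
\[
 g(x)=\Gamma(\pi(x),x),\qquad \om=(\pi^*\om_K)^g .
\]
If $P$ is a local primitive of $\om_K$, then $(P\circ\pi)g$ is a locally Lipschitz primitive of $\om$. Such primitives therefore exist outside the union of $\{\tau=0\}$ and the preimages of the cusps. This union is thin, since it consists of finitely many polyhedra of dimension at most $n-2$.

We have
\[
 \om-A=\Ad_{g^{-1}}\pi^*(\om_K-A)+(\pi,\mathrm{id})^*\Theta .
\]
By \eqref{theta}, on $D_\sigma$ this gives
\[
 |\om-A|\le C\tau^{-1}\big(|\om_\sigma-A|_\sigma|\circ\pi+\delta\big).
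\]
Estimate \eqref{cone} with $p=2$ shows that $\om\in L^2$, so $\om$ is tame. There are at most $C\delta^{-n}$ faces. For $p<2$, \eqref{face} and \eqref{cone} therefore yield $\|\om-A\|_{L^p}^p\le C\delta^p$.
\end{proof}

\subsection{Proof of the main iteration in Theorem \ref{thm-iter}}

Thin sets are nowhere dense. So there is a ball $B=B_{4r}(x_0)\subset U$, with $4r\le\min\{\rho,1\}$, on which $\om=g^{-1}dg$ for a Lipschitz map $g$. We normalize $g(x_0)=e$ and shrink $r$ until $\|\Ad_{g^{-1}}\|\le2$ on $B$.

With $\eta_T$ from Lemma \ref{lem-dipole}, let $\eta(x)=r^{-1}\eta_T((x-x_0)/r)$ and define
\[
 \om'=\om+\Ad_{g^{-1}}\eta\quad\text{in }B,\qquad \om'=\om\quad\text{outside }B.
\]
In $B$ we have $\om'=\eta^g$, and $\eta$ has compact support in $B$. Hence $\om'$ is tame. For almost every rectangle in $B$, its holonomy is conjugate to that of $\eta$. Finally, $\|\eta\|_{2,q}=r^{n/2-1}\|\eta_T\|_{2,q}\le\|\eta_T\|_{2,q}$, which gives \eqref{iter-est}. \hfill$\square$

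\section{Holonomy defects}\label{sec-defect}

In this section $n=2$ and $G$ is simply connected. By Ado's theorem, $G$ has a matrix representation $\varrho$ with injective differential. The kernel of $\varrho$ is discrete, and $d_G(h,e)\le C|\varrho(h)-I|$ for $h$ near $e$. We identify $\g$ with its image.

\subsection{Subdivision}

Divide a rectangle $R$ into $k^2$ equal rectangles $R^k_i$, and set
\[
 S_k(R)=\sum_i d_G(\hol(\om,R_i^k),e).
\]
We will use two elementary facts. First, each map $R\mapsto R^k_i$ is linear and invertible in the parameters. So a property that holds for almost every rectangle also holds, for almost every $R$, for all the $R_i^k$ at once. Second, $\hol(\om,R)$ is a product of conjugates of the $\hol(\om,R_i^k)$, each occurring once. This follows by writing $\p R$ as a product of loops that run along the grid to one cell, around it, and back.

\begin{lemma}[Subdivision estimate]\label{lem-sub}
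If $\om\in L^2(Q)$ is flat, then $\liminf_{k\to\infty}S_k(R)=0$ for almost every $R$.
\end{lemma}

\begin{proof}
For a one-form $\alpha$ and a rectangle $R'$, put
\[
 m(\alpha)=\int_{\p R'}|\alpha|\,ds,\qquad
 H(\alpha)=\varrho(\hol(\alpha,R'))-I-\int_{\p R'}\alpha .
\]
Here $|\cdot|$ is the operator norm. In the Picard series of the holonomy, $H(\alpha)$ is the sum of the iterated integrals of order at least two. Comparing two such series term by term gives
\begin{equation}\label{H1}
 |H(\alpha+\beta)-H(\alpha)|\le C\big(m(\alpha)+m(\beta)\big)m(\beta)
 \qquad\text{if }m(\alpha)+m(\beta)\le1 .
\end{equation}
If $\alpha$ is smooth and the sides of $R'$ are at most $1/k$, freezing the coefficients gives
\begin{equation}\label{H2}
 \Big|H(\alpha)-\int_{R'}[\alpha_1,\alpha_2]\,dx\Big|\le C_\alpha k^{-3}.
\end{equation}
Mollifying \eqref{flat} and using Stokes' theorem, we find for almost every $R'$ that
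\begin{equation}\label{H3}
 \int_{\p R'}\om=-\int_{R'}[\om_1,\om_2]\,dx .
\end{equation}

Let $0<\epsilon<1$. Write $\om=\alpha+\beta$ with $\alpha\in C_c^\infty(Q)$ and $\|\beta\|_{L^2}\le\epsilon$. Whenever $m(\alpha)+m(\beta)\le1$, the last three formulas imply
\begin{equation}\label{H4}
\begin{aligned}
 |\varrho(\hol(\om,R'))-I|\le{}& C\big(m(\alpha)+m(\beta)\big)m(\beta)\\
 &+C\int_{R'}(|\alpha|+|\beta|)|\beta|\,dx+C_\alpha k^{-3}.
\end{aligned}
\end{equation}

Now fix the side lengths of $R$ and let its corner $x$ vary. Write $m_i$ for $m$ computed on $R^k_i$. Each of these rectangles has perimeter at most $4/k$. The Cauchy--Schwarz inequality and Fubini's theorem give
\[
 \int\sum_im_i(\beta)^2\,dx\le C\epsilon^2,\qquad
 \int\sum_im_i(\alpha)^2\,dx\le C .
\]
Here and below $C$ may depend on $\|\om\|_{L^2}$, but not on $k$ or $\epsilon$. By Chebyshev's inequality, outside a set of corners of measure at most $C\epsilon^{1/2}$ we have
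\[
 \sum_im_i(\beta)^2\le\epsilon,\qquad \sum_im_i(\alpha)^2\le\epsilon^{-1/2}.
\]
For these corners, $m_i(\beta)\le\epsilon^{1/2}$, while $m_i(\alpha)\le C_\alpha/k$. Take $\epsilon$ small and then $k$ large. Then \eqref{H4} applies to every cell, and by \eqref{hol-length} all cell holonomies are near $e$. Summing \eqref{H4}, we get
\[
 S_k(R)\le C\epsilon^{1/4}+C_\alpha k^{-1}.
\]
Since $\epsilon$ is arbitrary, $S_k\to0$ in measure as a function of $x$, for almost every choice of side lengths. A subsequence converges almost everywhere, and Fubini's theorem finishes the proof.
\end{proof}

\subsection{Groups of type R}

\begin{proposition}\label{prop-R}
If $\g$ is of type R and $\om\in L^2(Q)$ is flat, then $\hol(\om,R)=e$ for almost every $R$.
\end{proposition}

\begin{proof}
We argue by induction on $\dim\g$, the case $\g=0$ being trivial. Let $\aaa$ be a minimal nonzero ideal. The algebra $\g/\aaa$ is of type R, and the projection of $\om$ to it is flat. By induction, $\hol(\om,R)\in G_\aaa$ for almost every $R$.

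Give $G_\aaa$ the left-invariant metric defined by the inner product of Lemma \ref{lem-inv}. Let $\ell(h)$ be the distance from $h$ to $e$ in this metric. Then
\[
 \ell(hh')\le\ell(h)+\ell(h'),\qquad \ell(ghg^{-1})=\ell(h)
\]
for $h,h'\in G_\aaa$ and $g\in G$. Since $G_\aaa$ is a closed subgroup, $\ell(h)\le Cd_G(h,e)$ for $h\in G_\aaa$ near $e$.

For almost every $R$, all the elements $\hol(\om,R_i^k)$ lie in $G_\aaa$. Along the sequence of $k$ given by Lemma \ref{lem-sub}, we therefore have
\[
 \ell(\hol(\om,R))\le\sum_i\ell(\hol(\om,R_i^k))\le CS_k(R)\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Coefficients in $L^{2,1}$}

\begin{proposition}\label{prop-21}
For every $\g$, if $\om\in L^{2,1}(Q)$ is flat, then $\hol(\om,R)=e$ for almost every $R$.
\end{proposition}

\begin{proof}
Write $\om=\om_z\,dz+\om_{\bar z}\,d\bar z$ with complex matrix coefficients. Let $D\Subset Q$ be a disc on which the $L^{2,1}$ norm of $\om$ is small. Every point is the center of such a disc. The Cauchy kernel belongs to $L^{2,\infty}$, so the equation
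\[
 g=I-\frac1{\pi z}*(\mathbf 1_D\,\om_{\bar z}\,g)
\]
has a solution with $\|g-I\|_{L^\infty}\le1/2$, by contraction. The Calder\'on--Zygmund inequality gives $g\in W^{1,2}(D)$, and $\p_{\bar z}g=-\om_{\bar z}g$ in $D$.

The connection $\om^g$ is flat. Indeed, the mollifications $g_\epsilon$ are uniformly bounded together with their inverses, the connections $\om^{g_\epsilon}$ are flat, and they converge to $\om^g$ in $L^2_{loc}(D)$.

By construction $\om^g=\zeta\,dz$, and for such a form flatness means $\p_{\bar z}\zeta=0$. So $\zeta$ is holomorphic, and $\om^g=h^{-1}dh$ for an invertible holomorphic matrix $h$. Then $hg^{-1}\in W^{1,2}_{loc}(D)$ is a matrix primitive of $\om$. As in Lemma \ref{lem-rect}, $\hol(\om,R')\in\ker\varrho$ for almost every $R'\subset D$.

Cover $Q$ by countably many such discs. For almost every $R$ and all large $k$, each $R^k_i$ lies in one of them and has holonomy in the discrete group $\ker\varrho$. By Lemma \ref{lem-sub}, for a suitable large $k$ all these holonomies are so close to $e$ that they equal $e$. Hence $\hol(\om,R)=e$.
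\end{proof}

\section{Proof of main theorems}\label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-main}}

$(i)$. A primitive in the universal cover projects to a primitive in $G$, so we may take $G$ simply connected. By Lemma \ref{lem-c}, $\g$ is of type R. By Lemma \ref{lem-slice} and Proposition \ref{prop-R}, almost every rectangle has trivial holonomy. Now apply Lemma \ref{lem-rect}.

\smallskip
$(ii)$. Proposition \ref{prop-grid} gives a tame $\om^{(0)}$ with $\|\om^{(0)}-A\|_{L^p}\le\ve/2$. Enumerate the open boxes in $Q$ with rational vertices as $U_1,U_2,\dots$, and fix $T\ge T_0$.

We construct $\om^{(j)}$ from $\om^{(j-1)}$ by Theorem \ref{thm-iter}, with the open set $U_j$ and the parameter $2^jT$. Let $B_j$ be the ball used in this step. Let $\mathcal R_j$ be the resulting set of rectangles with nontrivial holonomy, and let $\mu_j>0$ be its measure.

The rectangles whose boundary meets a ball of radius $\rho$ form a set of measure at most $C\rho$. For $j\ge2$ we can therefore choose $B_j$ so small that this set has measure at most $2^{-j}\min_{i<j}\mu_i$.

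By \eqref{iter-est},
\begin{equation}\label{sum}
 \sum_{j\ge1}\|\om^{(j)}-\om^{(j-1)}\|_{2,q}\le C_q'\,T^{\frac1q-1},\qquad 1<q\le2 .
\end{equation}
Thus $\om^{(j)}$ converges in $L^2$ to a limit $\om$, which is flat by Lemma \ref{lem-tame}. For large $T$ we have $\|\om-A\|_{L^p}\le\ve$.

Fix $i$. The rectangles in $\mathcal R_i$ whose boundary avoids all $B_j$ with $j>i$ form a set of measure at least $\mu_i/2$. For almost all of them, $\om=\om^{(i)}$ almost everywhere on the boundary, so $\hol(\om,R)\ne e$. By Lemma \ref{lem-rect}, $\om$ has no primitive on $U_i$. Every nonempty open set contains some $U_i$, which proves $(ii)$.

\smallskip
$(iii)$. Project all connections to $\g/\cc$, which is of type R. By $(i)$ and Lemma \ref{lem-rect}, the projected approximating connections have trivial holonomy around almost every rectangle. A subsequence converges in $L^1$ on the boundary of almost every rectangle. So the projection of $A$ has trivial holonomy around almost every rectangle, and by continuity around all of them. Its curvature therefore vanishes. \hfill$\square$

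\subsection{Proof of Corollary \ref{cor-matrix}}

The algebra $\mathfrak{sl}_N(\R)$ is simple and not of type R, so $\cc=\g$. Smooth forms are dense in $L^p$. By Theorem \ref{thm-main}$(ii)$, so are the flat $L^2$ connections that have no primitive in $SL_N(\R)$ on any box.

For such a connection, Lemma \ref{lem-rect} shows that every box contains a set of rectangles of positive measure with $\hol(\om,R)\ne I$. On the other hand, a solution $P\in W^{1,1}_{loc}$ of $dP=P\om$ satisfies $P(x)\hol(\om,R)=P(x)$ at the initial corner $x$ of almost every rectangle. It cannot be invertible almost everywhere. \hfill$\square$

\subsection{Proof of Theorem \ref{thm-lorentz}}

For the first statement, pass to the universal cover and combine Lemma \ref{lem-slice}, Proposition \ref{prop-21} and Lemma \ref{lem-rect}. For the second, run the iteration in the proof of Theorem \ref{thm-main}$(ii)$ from $\om^{(0)}=0$. By \eqref{sum}, the limit belongs to $L^{2,q}$ for every $q>1$. \hfill$\square$

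\subsection{Proof of Theorem \ref{thm-geom}}

Let $(r,\theta)$ be polar coordinates on a small disc $D$, and put $L=\log(1/r)$. In both parts we choose a linear map $z(x)$ and a matrix function $P(r,\theta)$ with
\[
 P(r,\theta+2\pi)=MP(r,\theta),\qquad M\ne I .
\]
The form $\om=P^{-1}dP$ is then single-valued. In both cases it will satisfy
\begin{equation}\label{geo1}
 |\om|+r|\nabla\om|\le\frac{C}{rL}.
\end{equation}
Consider the multivalued map $\Phi=Pz$. We have $d\Phi=PE$ with $E=dz+\om z$, and \eqref{geo1} gives
\begin{equation}\label{geo2}
 |E-dz|\le\frac CL,\qquad|\nabla E|\le\frac C{rL}.
\end{equation}
Note that $(rL)^{-1}\in L^2(D)$.

We will use the following observation. Suppose that $\mathcal F$ is a smooth invertible matrix function on the universal cover of the punctured disc, and that $\mathcal F$ is multiplied on the left by $M$ after one turn. Put $\Omega=\mathcal F^{-1}d\mathcal F$. Then $dH=H\Omega$ has no almost everywhere invertible solution $H\in W^{1,1}_{loc}$ near $0$. Indeed, on the cover $d(H\mathcal F^{-1})=0$, so $H=C_0\mathcal F$ with a constant invertible matrix $C_0$. Since $H$ is single-valued, $C_0M=C_0$, which is impossible.

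\smallskip
$(i)$. Take $z(x)=x$ and
\[
 P=\begin{pmatrix}1&0\\ \theta&L\end{pmatrix},\qquad
 M=\begin{pmatrix}1&0\\ 2\pi&1\end{pmatrix},\qquad
 \om=\frac1L\begin{pmatrix}0&0\\ d\theta&dL\end{pmatrix}.
\]
Then \eqref{geo1} holds. By \eqref{geo2}, the matrix $E$ is close to $I$ if $D$ is small. Let $\mathcal F=D\Phi=PE$, and define $\Gamma^l_{ij}$ by $\p_i\p_j\Phi=\Gamma^l_{ij}\p_l\Phi$.

These symbols are symmetric in $i,j$. They are the entries of $\Omega=\om^E$, so they are single-valued and bounded by $C/(rL)$. Thus $\Omega$ is tame, with $Z=\{0\}$, and it is flat by Lemma \ref{lem-tame}. Affine coordinates $\Psi$ would give the solution $H=D\Psi$, which the observation excludes.

\smallskip
$(ii)$. Write the Minkowski form as $2uv+y^2$ in coordinates $(u,y,v)$. The map $\mathcal N(u,y,v)=(0,u,-y)$ is skew for this form. Take
\[
 z(x)=(x_1,x_2,x_1/2),\qquad P=e^{\theta\mathcal N}\diag(L^{-1},1,L),\qquad M=e^{2\pi\mathcal N}.
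\]
Then $P$ is a Lorentz transformation, and
\[
 \om=\mathcal N\,\frac{d\theta}L+\diag(-1,0,1)\,\frac{dL}L
\]
satisfies \eqref{geo1}. Since $\langle dz,dz\rangle=dx_1^2+dx_2^2$, estimate \eqref{geo2} shows that
\[
 \gamma=\langle d\Phi,d\Phi\rangle=\langle E,E\rangle
\]
is a single-valued Riemannian metric of class $C^0\cap W^{1,2}$ on a small disc.

Let $E_1,E_2$ be the components of $E$, and let $E_3$ be their future unit normal, which is a smooth function of $E$. The matrix $\mathcal E=(E_1,E_2,E_3)$ is continuous and invertible, and $|\nabla\mathcal E|\le C/(rL)$. The frame of the spacelike immersion $\Phi$ is
\[
 \mathcal F=(\p_1\Phi,\p_2\Phi,\nu)=P\mathcal E .
\]
Let $k$ be the second fundamental form of $\Phi$, and let $\Gamma^l_{ij}$ be the Christoffel symbols of $\gamma$. The Gauss--Weingarten equations
\[
 \p_i\p_j\Phi=\Gamma^l_{ij}\p_l\Phi+k_{ij}\nu,\qquad \p_i\nu=k_i^l\,\p_l\Phi
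\]
say that $\Omega=\mathcal F^{-1}d\mathcal F=\om^{\mathcal E}$ has entries $\Gamma^l_{ij}$, $k_{ij}$ and $k_i^l$.

Hence $k$ is single-valued and bounded by $C/(rL)$, and $\Omega$ is tame. By Lemma \ref{lem-tame}, $F(\Omega)=0$ in distributions on the whole disc. This identity is the Gauss--Codazzi system for $(\gamma,k)$.

Suppose that $f$ realized $(\gamma,k)$ near $0$, with unit normal $\nu_f$. Differentiating the inner products among $\p_1f$, $\p_2f$ and $\nu_f$ along almost every coordinate line gives the same Gauss--Weingarten equations. So $H=(\p_1f,\p_2f,\nu_f)$ would be an invertible $W^{1,1}_{loc}$ solution of $dH=H\Omega$. The observation excludes this. \hfill$\square$

\end{document}
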